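# Realization spaces of gaussoids via weighted points on a circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every non-empty primary semialgebraic set defined over $\mathbb Z$ is Nash isomorphic to the space of covariance matrices with one fixed conditional independence structure, modulo scaling of the variables. No stabilization is needed. Over arbitrary infinite fields, we show that realization schemes of gaussoids satisfy Murphy's law. These two results solve the universality problem for gaussoids posed by Boege, D'Alì, Kahle and Sturmfels. We also prove that the Gaussian implication problem remains $\forall\mathbb R$-complete for formulas with one consequent and conditioning sets of size at most two, which answers a question of Boege.

## 1. Introduction

A matroid records which maximal minors of a matrix vanish, and an oriented matroid records their signs. The *universality theorems* say that the set of matrices sharing these data can be arbitrarily complicated. Mnëv [Mnë88] proved that every primary semialgebraic set is stably equivalent to the realization space of a rank-3 oriented matroid. Lafforgue [Laf03] gave a version for schemes over $\mathbb Z$. Such proofs have two parts. First, arithmetic is encoded by the von Staudt constructions. Second, the encoding is arranged so that all the remaining minors behave uniformly on the solution set. Only then do the solutions belong to a single matroid.

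In the theory of Gaussian conditional independence (CI), the role of matroids is played by the *gaussoids* of Lněnička and Matúš [LM07], which record the vanishing almost-principal minors of a symmetric matrix. Boege, D'Alì, Kahle and Sturmfels asked whether arbitrary varieties and semialgebraic sets arise as realization spaces of gaussoids and oriented gaussoids [BDKS19, Problem 8.6].

Boege [Boe21] carried out the first part of this program. He converts a polynomial system into independence and dependence constraints which are satisfiable over an infinite field exactly when the system is. It follows that Gaussian CI models may require any real algebraic number, and that the implication problem is $\forall\mathbb R$-complete. His dissertation [Boe22a, Chapter 5] adds sign constraints and obtains universality up to stable equivalence. These constraints concern only some of the minors, so the resulting models are unions of realization spaces. To our knowledge, the problem for single gaussoids has remained open. The obstacle is that a gaussoid speaks about exponentially many minors, of all sizes.

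This article supplies the second part and strengthens the encoding in three ways.

- **Theorem 4.1** determines the real realization spaces of gaussoids and of oriented gaussoids up to Nash isomorphism: they are exactly the primary semialgebraic sets defined over $\mathbb Z$. Thus the conclusion is an isomorphism, rather than equisatisfiability or stable equivalence, and orientations are not needed to express inequalities.
- **Theorem 4.3** shows that every non-empty affine scheme of finite type over $\mathbb Z$ is the image of the realization scheme of one gaussoid under a smooth morphism, which is surjective on points over every infinite field.
- **Theorem 5.1** reduces the encoding of [Boe21] from unboundedly many dependence statements to one, and from conditioning sets of size three to size two. The first reduction answers the question in [Boe21, Section 6.4]. The second is optimal unless $\mathrm{NP}=\exists\mathbb R$.

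Most of the work goes into Theorem 4.1 and is done in Section 3. The idea of storing a vector configuration in a covariance matrix is from [Boe21]. We use vectors in dimension two, for which every CI statement says that a center of mass lies on a chord of a circle. Translating variables to achieve general position goes back to Shor [Sho91] and Lafforgue [Laf03]. Our version of it borrows additive masking from cryptography [ISW03]. Shrinking a solution set to a tiny neighborhood of a point is a device used in [AM19].

### Notation

Matrices are indexed by a finite ground set $N$, and juxtaposition denotes union of subsets of $N$. We identify $\mathbb R^2$ with $\mathbb C$, write $\mathrm i$ for the imaginary unit and $\langle\cdot,\cdot\rangle$ for the standard scalar product. A semialgebraic set is *primary* if it is defined by finitely many polynomial equations and strict inequalities. A *Nash function* is analytic and semialgebraic. A *Nash isomorphism* is a bijection which, like its inverse, extends to a Nash map on an open neighborhood. In particular it is a homeomorphism.

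## 2. Preliminaries on gaussoids

Let $\Sigma$ be a symmetric matrix over a field. It is *principally regular* if no principal minor vanishes. For distinct $i,j\notin K$, the CI statement $(ij|K)$ *holds* for such a matrix if

$$[ij|K]:=\det\Sigma_{iK,jK}=\det\Sigma_K\cdot\big(\Sigma_{ij}-\Sigma_{i,K}\Sigma_K^{-1}\Sigma_{K,j}\big)$$

is zero. If $\Sigma$ is positive-definite, this is conditional independence for a Gaussian vector with covariance matrix $\Sigma$.

The set of all statements holding for $\Sigma$ is a gaussoid [Mat05, LM07, Boe22b]. For positive-definite $\Sigma$, the signs of all $[ij|K]$ form an oriented gaussoid [BDKS19]. We say that $\Sigma$ *realizes* these objects. All our gaussoids arise in this way, so their axioms will not be needed.

**Definition 2.1.** The *realization space* $\mathcal R(\mathcal G)$ of a gaussoid is the set of its real positive-definite realizations, modulo the scalings $\Sigma\mapsto D\Sigma D$ by invertible diagonal matrices. The realization space $\mathcal R(\mathcal O)$ of an oriented gaussoid is the set of correlation matrices realizing it.

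Fix a spanning forest of the graph with edges $\{ij:(ij|)\notin\mathcal G\}$. Each scaling class contains exactly one correlation matrix which is positive on this forest, and we identify $\mathcal R(\mathcal G)$ with the set of these matrices. Both kinds of realization space are then primary and defined over $\mathbb Z$, because $[ij|K]\ne0$ can be written as $[ij|K]^2>0$.

## 3. Semialgebraic sets as CI structures

### 3.1. Two-factor matrices as weighted points

Let $N=\{\mathsf x,\mathsf y\}\cup W$. Call a positive-definite matrix *two-factor* if it satisfies $(\mathsf{xy}|)$ and $(kl|\mathsf{xy})$ for all distinct $k,l\in W$, and if each $k\in W$ is correlated with $\mathsf x$ or $\mathsf y$. This property depends only on the gaussoid of the matrix.

Scale so that $\Sigma_{\mathsf{xx}}=\Sigma_{\mathsf{yy}}=1$, and put $v_k=\Sigma_{k\mathsf x}+\mathrm i\Sigma_{k\mathsf y}\neq 0$ for $k\in N$. Then $\Sigma_{kl}=\langle v_k,v_l\rangle$ for $k\ne l$, and $\Sigma_{kk}=|v_k|^2+d_k$ with $d_k>0$ for $k\in W$. All such $v_k,d_k$ with $k\in W$ can occur. We fix the number $q=20$ and define

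$$z_k=\frac q2\cdot\frac{v_k^2}{d_k}\qquad(k\in W).$$

The family $z=(z_k)$ is the *configuration* of $\Sigma$. If $\theta_k$ is the argument of $v_k$, then $p_k=\exp(2\mathrm i\theta_k)$ is the *position* of $k$. Thus $p_k=z_k/|z_k|$ for $k\in W$, while $p_{\mathsf x}=1$ and $p_{\mathsf y}=-1$. For $K\subseteq W$ put $Z_K=\sum_{k\in K}z_k$, $\Lambda_K=\sum_{k\in K}|z_k|$ and

$$\tau_{ij}(K)=(q+\Lambda_K)\cos(\theta_i-\theta_j)-\big\langle Z_K,\exp(\mathrm i(\theta_i+\theta_j))\big\rangle. \tag{1}$$

**Lemma 3.1.**

1. Two-factor matrices modulo scaling correspond bijectively to families of non-zero complex numbers modulo simultaneous conjugation.
2. For $K\subseteq W$, the minor $[ij|K]$ has the sign of $\tau_{ij}(K)$. The minors $[ij|\mathsf xK]$ and $[ij|\mathsf yK]$ have the signs of $\sin\theta_i\sin\theta_j$ and $\cos\theta_i\cos\theta_j$, respectively, and $[ij|\mathsf{xy}K]=0$.
3. For $K\subseteq W$, the statement $(ij|K)$ holds if and only if $p_i\neq p_j$ and $Z_K/(q+\Lambda_K)$ lies on the line through $p_i$ and $p_j$.

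*Proof.* (1) Scaling an element of $W$ does not change $z$, and changing the sign of $\mathsf x$ or $\mathsf y$ conjugates it. After normalizing $d_k=1$, the number $z_k$ determines $v_k$ up to sign.

(2) By the Woodbury identity, $\Sigma_{ij}-\Sigma_{i,K}\Sigma_K^{-1}\Sigma_{K,j}=v_i^{T}\Pi_K^{-1}v_j$, where $\Pi_K=I+\sum_{k\in K}v_kv_k^T/d_k$. The adjugate of a $2\times2$ matrix is linear in that matrix. Hence

$$q\big\langle\exp(\mathrm i\theta_i),\operatorname{adj}(\Pi_K)\exp(\mathrm i\theta_j)\big\rangle
=q\cos(\theta_i-\theta_j)+\sum_{k\in K}2|z_k|\sin(\theta_i-\theta_k)\sin(\theta_j-\theta_k). \tag{2}$$

The right-hand side equals $\tau_{ij}(K)$ by the product formula for sines. Conditioning on $\mathsf x$ or $\mathsf y$ deletes the corresponding coordinate of every $v_k$. The same computation in dimension one or zero gives the other claims.

(3) The affine function $w\mapsto\cos(\theta_i-\theta_j)-\langle w,\exp(\mathrm i(\theta_i+\theta_j))\rangle$ vanishes at $p_i$ and $p_j$. If these coincide, its zero set is tangent to the unit circle, whereas $Z_K/(q+\Lambda_K)$ lies in the open disk. ∎

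The point $Z_K/(q+\Lambda_K)$ is the barycenter of a mass $q$ at the origin and masses $|z_k|$ at the positions $p_k$. Two special cases will be used constantly:

- $(ij|)$ holds if and only if $p_i=-p_j$.
- If $p_i=-p_j$, then $(ij|K)$ holds if and only if $Z_K\in\mathbb Rp_i$.

### 3.2. Polynomial systems as masked sums

For the rest of Section 3, fix a non-empty *bounded* primary set $X\subseteq\mathbb R^n$ defined over $\mathbb Z$, with inequalities $g_1,\dots,g_r>0$. Let $h_0$ be the sum of the squares of its equations and put $h_\nu=g_1\cdots g_\nu$ for $1\le \nu\le r$. Then

$$X=\{\xi: h_0(\xi)=0,\ h_1(\xi)>0,\dots,h_r(\xi)>0\}.$$

Let $d\ge1$ bound the degrees of the $h_\nu$. Introduce a symbol $\delta$ and, for each coordinate $a=1,\dots,n$, the $d+2$ *shares* $Y_a,c_{a1},\dots,c_{a,d+1}$. With $\eta_a=Y_a-\sum_pc_{ap}$, expand

$$H_\nu:=\delta^{d+2\nu}h_\nu(\eta/\delta)=\sum_{t=1}^{T_\nu}\varepsilon_{\nu t}\,\mu_{\nu t}\qquad(0\le\nu\le r).$$

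Here $\varepsilon_{\nu t}=\pm1$, repetitions are allowed, and we may assume $T_\nu\ge1$. Each $\mu_{\nu t}$ is a monomial of degree at most $d$ in the shares and at most $d+2r$ in $\delta$. Note that $H_\nu$ vanishes at $\eta=0$, $\delta=0$.

We evaluate this sum one term at a time, adding a mask at every step:

$$A_{\nu t}=A_{\nu,t-1}+\kappa_{\nu t}+\varepsilon_{\nu t}\,\mu_{\nu t}\qquad(1\le t\le T_\nu). \tag{3}$$

With a further symbol $B_\nu$ and with $C_\nu:=A_{\nu0}+\sum_t\kappa_{\nu t}-B_\nu$, these relations give

$$A_{\nu T_\nu}-B_\nu-C_\nu=H_\nu. \tag{4}$$

**Definition 3.2.** The *parameters* are the *variables* $Y_a$ and $A_{\nu t}$ with $t\ge1$, and the *constants* $c_{ap},A_{\nu0},\kappa_{\nu t},B_\nu,C_\nu$. The constants other than the $C_\nu$ are *free*. The *nominal value* of a parameter is the polynomial in the free constants obtained by setting $\eta=0$ and $\delta=0$. We call $\{A_{\nu,t-1},\kappa_{\nu t},A_{\nu t}\}$ the *triple* of step $(\nu,t)$, and $\{A_{\nu T_\nu},B_\nu,C_\nu\}$ a *final triple*.

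The purpose of the masks is to make each step look generic, even together with one further parameter.

**Lemma 3.3.** The nominal values of a set $S$ of parameters are algebraically independent if $S$ is of one of the following types:

- (a) any two parameters;
- (b) the shares occurring in $\mu_{\nu t}$, two members of the triple of $(\nu,t)$, and at most one further parameter outside that triple;
- (c) two members of each final triple, and at most one further parameter outside all final triples.

*Proof.* We show that the nominal values define a surjection onto $\mathbb R^S$. Nominally $Y_a=\sum_pc_{ap}$, so any $d+1$ shares are linearly independent forms in the $c_{ap}$. The set $S$ contains at most $d+1$ shares, so their values can be prescribed freely.

Now fix the $c_{ap}$. The nominal values $a_{\nu t}$ of $A_{\nu t}$ for $0\le t\le T_\nu$, together with the values $b_\nu$ of $B_\nu$, are affine coordinates on the space of the remaining free constants. In these coordinates, the parameters which are not shares have linear parts

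$$a_{\nu t},\qquad a_{\nu t}-a_{\nu,t-1},\qquad b_\nu,\qquad a_{\nu T_\nu}-b_\nu .$$

No two of these forms are proportional. Each triple spans a plane containing no other form on the list. The planes of the final triples are independent, and their sum contains no other form on the list either. So the forms belonging to $S$ are linearly independent. ∎

A choice of the free constants is *admissible* if they are integers and all nominal values are positive. Admissible choices are Zariski dense: take any positive integers for $c_{ap},\kappa_{\nu t},B_\nu$, and then any sufficiently large $A_{\nu0}$.

Given such a choice, let $\delta=1/m$ for an integer $m$. For $\xi\in X$ set $\eta=\delta\xi$ and compute the variables by (3). Since $X$ is bounded, all parameters converge to their nominal values as $m\to\infty$, uniformly on $X$. We always take $m$ larger than every constant, and so large that every parameter exceeds $1/2$ on $X$. On $X$ we have

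$$H_0=0,\qquad 0<H_\nu=O(\delta^3)\quad(\nu\ge1),\qquad H_{\nu+1}=\delta^2g_{\nu+1}H_\nu\quad(1\le\nu<r). \tag{5}$$

### 3.3. Masked sums as configurations

Let $e=1$ and $f=\exp(2\pi\mathrm i/3)$. The *hexagon* is $\{\pm e,\pm f,\pm(e+f)\}$, and its vertices lie on the unit circle. Our configuration has one *block* for each parameter, one for each step $(\nu,t)$, and one final block. With $D=d+2r+2$, give the blocks the *levels* $7,\,7+D,\,7+2D,\dots$, in any order in which the final block comes last. Denote its level by $\lambda_*$.

**Definition 3.4.** For $\xi\in X$, the configuration $z(\xi)$ consists of the following vectors. They are labeled by a set $W$ which does not depend on $\xi$.

1. $q$ copies of each vertex of the hexagon.
2. The *spine* $\delta^\lambda e,\ \delta^\lambda f$ for $1\le\lambda\le\lambda_*$, where $\delta^2e$ is taken $m$ times.
3. The *carriers of $\delta$*, which are $\pm\delta^4(e+\delta f)$.
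4. In the block of a parameter $u$, at level $\lambda$, the *carriers of $u$*. These are $\pm\delta^\lambda(ue+f)$ if $u$ is a constant and $\pm\delta^\lambda(ue-f)$ if $u$ is a variable.
5. In the block of a step $(\nu,t)$, at level $\lambda$, the vectors $\pm\delta^\lambda\mu e$ and $\pm\delta^\lambda\mu f$. Here $\mu$ runs through the triple of $(\nu,t)$ and all monomials dividing $\mu_{\nu t}$, including $1$.
6. In the final block, the vectors $\pm\delta^{\lambda_*}\mu e$ and $\pm\delta^{\lambda_*}\mu f$, where $\mu$ is $1$ or a member of a final triple, and the *slack vectors* $\delta^{\lambda_*}H_\nu e$ for $1\le\nu\le r$.

Every element of $N$ other than a carrier has a fixed position on the hexagon. We choose all angles $\theta_k$ in $[0,\pi)$ and let $\Sigma(\xi)$ be the resulting correlation matrix. The carriers of a parameter never meet the real axis, so their angles stay in $(0,\pi/2)$ or in $(\pi/2,\pi)$. Consequently $\Sigma(\xi)$ is a Nash function of $\xi$, and the signs of $\sin\theta_k$ and $\cos\theta_k$ do not depend on $\xi$.

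**Lemma 3.5.** If a positive-definite matrix realizes the gaussoid of $\Sigma(\xi)$ for some $\xi\in X$, then it is a scaling of $\Sigma(\xi')$ for some $\xi'\in X$.

*Proof.* The matrix is two-factor. Let $z'$ be its configuration and $z=z(\xi)$. We refer to $z'_k$ as the *image* of $z_k$. Lemma 3.1 gives two rules.

- (R1) Two positions are antipodal in $z$ if and only if they are antipodal in $z'$.
- (R2) If $i,j\in W$ are antipodal and $Z_K\in\mathbb Rz_i$, then $Z'_K\in\mathbb Rz'_i$.

In (R2) the set $K$ may contain $i$ or $j$, since removing them affects neither condition.

*The hexagon.* By (R1), elements sharing a hexagon position in $z$ share a position in $z'$, and the three axes of the hexagon go to three distinct lines. Applying (R2) to two axes gives a third rule.

- (R3) If $Z_K=0$, then $Z'_K=0$.

Hence all $q$ copies of a vertex $w$ have the same image $w'$, and $(-w)'=-w'$. Moreover, $w_1'+w_2'+w_3'=0$ for $(w_1,w_2,w_3)=(e,f,-e-f)$.

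Let $i$ and $j$ be copies of $w_1$ and $w_2$, and let $K$ consist of all copies of $-w_3$. The barycenter of $K$ in $z$ is $(w_1+w_2)/2$, so $(ij|K)$ holds. In $z'$ the barycenter is $(w_1'+w_2')/(1+|w_3'|)$. It lies on the line through $w_1'/|w_1'|$ and $w_2'/|w_2'|$ exactly when

$$|w_1'|+|w_2'|=1+|w_3'|.$$

This equation and its two cyclic shifts force $|w_1'|=|w_2'|=|w_3'|=1$. Since $e$ shares its position with $\mathsf x$, we get $e'=e$. After conjugating $z'$ if necessary, also $f'=f$. Thus the hexagon is fixed, and so is every position on it.

*The constants and the spine.* Each copy of $\delta^2e$, added to $\delta^2f$, lies on $\mathbb R(e+f)$. So the images of these vectors are $\gamma e$ and $\gamma f$ for a single $\gamma>0$. For a constant $u$, the sum of $u$ copies of $\delta^2e$ and of $\delta^2f$ lies on the line of the carriers of $u$. By (R2), this line is still $\mathbb R(ue+f)$ in $z'$. Using all $m$ copies, the carriers of $\delta$ still span $\mathbb R(e+\delta f)$. The relations

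$$\delta^{\lambda-1}e+\delta^\lambda f\in\mathbb R(e+\delta f),\qquad \delta^\lambda e+\delta^\lambda f\in\mathbb R(e+f)$$

now show by induction on $\lambda$ that the spine is fixed.

*The carriers.* By (R1), the images of the carriers of a variable $u$ are not real. So they span $\mathbb R(u'e-f)$ for a unique $u'\in\mathbb R$. For constants put $u'=u$. In each pair of carriers, the one with negative $f$-coordinate can be added to a spine vector to give a point of $\mathbb Re$. This determines its image, and (R3) determines the image of the other one. Thus the images of all carriers are given by Definition 3.4 with $u'$ in place of $u$.

*The remaining blocks.* We claim the same for the vectors $\pm\delta^\lambda\mu e$ and $\pm\delta^\lambda\mu f$, by induction on the degree of $\mu$ in the parameters. If $\mu$ is a power of $\delta$, the claim follows from (R3) and the spine. Otherwise $\mu=u\tilde\mu$, where $u$ is a parameter and $\tilde\mu$ occurs in the same block. For the appropriate sign, $\delta^\lambda\mu e\pm\delta^\lambda\tilde\mu f$ lies on the line of the carriers of $u$. By (R2), this gives the claim for $\delta^\lambda\mu e$. The axis $\mathbb R(e+f)$ transfers it to $\delta^\lambda\mu f$, and (R3) to the negatives.

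*The equations.* Each relation (3) or (4) says that some vectors of one block sum to zero. By (R3), the values $u'$ satisfy (3). Define $\xi'_a=(Y_a'-\sum_pc_{ap})/\delta$, so that

$$A'_{\nu T_\nu}-B_\nu-C_\nu=\delta^{d+2\nu}h_\nu(\xi').$$

For $\nu=0$, rule (R3) applied to (4) gives $h_0(\xi')=0$. For $\nu\ge1$, it shows that the image of the slack vector is $\delta^{\lambda_*+d+2\nu}h_\nu(\xi')\,e$. This image has position $e$, so $h_\nu(\xi')>0$. Therefore $\xi'\in X$ and $z'=z(\xi')$. Lemma 3.1(1) completes the proof. ∎

### 3.4. Controlling all minors

**Proposition 3.6.** There is an admissible choice of constants such that, for all sufficiently large $m$, the matrices $\Sigma(\xi)$ with $\xi\in X$ all realize the same oriented gaussoid.

*Proof.* By Lemma 3.1(2), it suffices to show that the sign of $\tau_{ij}(K)$ is independent of $\xi$, for all distinct $i,j\in N$ and all $K\subseteq W$. In all estimates the constants are fixed and $\delta\to0$. The estimates are uniform in $\xi,i,j,K$, because only the number of copies of $\delta^2e$ grows with $m$.

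*Choice of the constants.* Below we meet finitely many Nash functions $\mathbb R^S\to\mathbb R$, where $S$ is contained in a set from Lemma 3.3. The list of these functions depends neither on the values of the constants nor on $m$. If such a function is not identically zero, its zeros lie in the zero set of a non-zero polynomial. By Lemma 3.3, that polynomial remains non-zero when the nominal values are substituted. Since admissible choices are Zariski dense, we can fix one for which each function on the list is either identically zero or non-zero at the nominal values.

For small $\delta$, each listed function is then *steady*: either it is identically zero, or it has constant sign on $X$ and is bounded away from zero independently of $\delta$.

*Pairs decided by the hexagon.* Let $K_0$ be the part of $K$ in item 1 of Definition 3.4. All vectors outside item 1 have total length $3\delta+O(\delta^2)$. So (2) gives

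$$|\tau_{ij}(K)-\tau_{ij}(K_0)|\le6\delta+O(\delta^2). \tag{6}$$

Since $\operatorname{adj}\Pi_{K_0}-I$ is positive-semidefinite, (2) also gives

$$\tau_{ij}(K_0)=R\cos(\theta_i-\psi),\qquad R\ge q, \tag{7}$$

where $R$ and $\psi$ depend only on $K_0$ and $\theta_j$. This settles three cases, up to exchanging $i$ and $j$.

(A) *The element $i$ is a carrier of a parameter $u$, and $j$ is not.* If $j$ is a carrier of $\delta$, replace $\theta_j$ by its limit, at the cost of an error $O(\delta)$. Then $\tau_{ij}(K_0)$ is a Nash function of $u$ and at most one other parameter. It is not identically zero by (7), since $\theta_i$ varies with $u$. It is steady, so it dominates (6).

(B) *The element $i$ is a carrier of $\delta$, and $j$ has a hexagon position.* Here $\tau_{ij}(K_0)$ does not depend on $\xi$, and $\theta_i=\theta+\frac{\sqrt3}4\delta+O(\delta^2)$ with $\theta\in\{0,\pi/2\}$. Whether or not $\cos(\theta-\psi)$ vanishes, (7) gives $|\tau_{ij}(K_0)|\ge5\sqrt3\,\delta-O(\delta^2)$. This dominates (6), as $5\sqrt3>6$.

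(C) *Both have hexagon positions, which are equal or adjacent.* Again $\tau_{ij}(K_0)$ does not depend on $\xi$. From (1) and $\Lambda_{K_0}\le6q$ we obtain

$$|\tau_{ij}(K_0)|\ge\tfrac{\sqrt3}2(q+\Lambda_{K_0})-\Lambda_{K_0}\ge\big(\tfrac{7\sqrt3}2-6\big)q>0,$$

which dominates (6).

*The remaining pairs.* Either $p_i$ and $p_j$ are hexagon vertices at an angle of $120^\circ$, or they are antipodal. In the first case $w=p_i+p_j$ is a hexagon vertex, and $\tau_{ij}(K)=\pm\sigma/2$ with

$$\sigma=q+\sum_{k\in K}\big(|z_k|-2\langle z_k,w\rangle\big). \tag{8}$$

Note that $2\langle e,w\rangle$ and $2\langle f,w\rangle$ are integers. In the second case, up to a non-zero factor of constant sign, $\tau_{ij}(K)$ equals $\sigma=\sum_{k\in K}\ell(z_k)$. Here $\ell(\alpha e+\beta f)$ is one of the forms

$$\alpha,\quad \beta,\quad \alpha-\beta,\quad \delta\alpha-\beta,\quad \alpha-u\beta\ \ (u\text{ a constant}),\quad \alpha+u\beta\ \ (u\text{ a variable}). \tag{9}$$

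In both cases, expand the contribution of each vector in powers of $\delta$, treating the parameters as symbols. Let $\sigma_{\le3}$ be the sum of the terms of order at most three. These terms come from the hexagon and the spine, including all copies of $\delta^2e$, and from the summand $q$ in (8). We have $\sigma=\sigma_{\le3}+O(\delta^4)$.

*Terms of order at most three.* Except for the last form in (9), the number $\sigma_{\le3}$ is independent of $\xi$ and lies in $\delta^3\mathbb Z$, because $1/\delta$ and the constants are integers. If it is non-zero, it decides the sign of $\sigma$.

For the last form, the hexagon contributes a steady function $\alpha_0+u\beta_0$, which decides the sign unless it is identically zero. In that event, $\sigma_{\le3}$ is a sum of terms $\delta^\lambda$ and $u\delta^\lambda$ with $\lambda\le3$. Each of them is at least $\delta^3/2$, so $\sigma>0$ if any is present. We may therefore assume in all cases that $\sigma_{\le3}$ is identically zero.

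*Lengths of the carriers of $\delta$.* Suppose that we are in case (8) and that $K$ contains one or both carriers of $\delta$. Each has length

$$\delta^4\sqrt{1-\delta+\delta^2}=\delta^4-\tfrac12\delta^5+\tfrac38\delta^6+O(\delta^7).$$

No block contributes below order seven, so the coefficients of $\delta^4,\delta^5,\delta^6$ in $\sigma$ are numbers from a finite list. The last of them lies in $\frac38+\mathbb Z$ or $\frac34+\mathbb Z$ and is therefore non-zero. So the sign of $\sigma$ is constant.

*The blocks.* In all other cases the expansion is finite. Indeed, the parameter monomials and the slack values $H_\nu$ are positive, so the lengths of the vectors in items 5 and 6 are polynomial.

In the contribution of each step block, use (3) to eliminate one member of its triple. In the contribution of the final block, use (4) to eliminate one member of each final triple, keeping $H_\nu$ as a symbol. If a parameter $u$ occurs in (9), always eliminate a member other than $u$. The eliminated parameters occur linearly. As $H_0=0$, we arrive at

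$$\sigma=\sum_{\lambda=4}^{\lambda_*+1}\delta^\lambda\sigma_\lambda+\delta^{\lambda_*}\sum_{\nu=1}^rH_\nu\,(s_\nu+\delta s_\nu'), \tag{10}$$

where $s_\nu$ and $s'_\nu$ are integer polynomials in $u$ (integers, if no $u$ occurs).

A block of level $\lambda$ contributes only to $\sigma_\lambda,\dots,\sigma_{\lambda+D-1}$. So each coefficient in the first sum involves at most one block, besides the spine and the carriers of $\delta$. It is therefore a function of a set of parameters covered by Lemma 3.3. It is polynomial, apart from a possible carrier length $\sqrt{\tilde u^2\pm \tilde u+1}$ for a parameter $\tilde u$, and so it is a Nash function. Only finitely many such functions occur. Thus all $\sigma_\lambda$, $s_\nu$ and $s_\nu'$ are steady.

By (5), each member of the sequence

$$\delta^4,\ \delta^5,\ \dots,\ \delta^{\lambda_*+1},\ \ \delta^{\lambda_*}H_1,\ \delta^{\lambda_*+1}H_1,\ \ \delta^{\lambda_*}H_2,\ \delta^{\lambda_*+1}H_2,\ \dots$$

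is positive on $X$ and is at most $O(\delta)$ times its predecessor. Hence the first coefficient in (10) which is not identically zero determines the sign of $\sigma$ on all of $X$. If there is none, then $\sigma=0$ on $X$. ∎

## 4. Universality and a problem of Boege, D'Alì, Kahle and Sturmfels

### 4.1. Positive-definite realizations

We observed in Section 2 that realization spaces are primary and defined over $\mathbb Z$. The main theorem is the converse.

**Theorem 4.1.** Let $X$ be a non-empty primary semialgebraic set defined over $\mathbb Z$. There is an oriented gaussoid $\mathcal O$, with underlying gaussoid $\mathcal G$, such that $X$, $\mathcal R(\mathcal O)$ and $\mathcal R(\mathcal G)$ are Nash isomorphic. The maps to $X$ are given by scaling-invariant rational functions of the matrix entries with rational coefficients.

*Proof.* Inverse stereographic projection maps $X$ biregularly over $\mathbb Q$ onto a primary subset of a sphere. So we may assume that $X$ is bounded. Let $\mathcal O$ be the oriented gaussoid from Proposition 3.6. By that proposition and Lemma 3.5, the positive-definite realizations of $\mathcal G$ are exactly the scalings of the matrices $\Sigma(\xi)$ with $\xi\in X$.

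We recover $\xi$ from any such realization. The numbers $\operatorname{Re}z_k$ and $\operatorname{Im}z_k/\operatorname{Im}z_l$ are scaling-invariant rational functions of $\Sigma$ over $\mathbb Q$, since the factor $\sqrt{\Sigma_{\mathsf{xx}}\Sigma_{\mathsf{yy}}}$ cancels in the quotient. Let $l$ be a copy of $f$, and let $k$ be a carrier of $Y_a$. Then

$$\beta=\frac{\operatorname{Im}z_k}{\operatorname{Im}z_l},\qquad\alpha=\operatorname{Re}z_k+\frac\beta2,\qquad \xi_a=m\Big(-\frac\alpha\beta-\sum_pc_{ap}\Big).$$

Thus $\xi\mapsto\Sigma(\xi)$ is a Nash isomorphism onto its image, and this image meets each scaling class of realizations exactly once. The entries of $\Sigma(\xi)$ have constant signs. So a fixed change of signs of the variables carries the image onto $\mathcal R(\mathcal G)$.

A correlation matrix realizing $\mathcal O$ has the form $D\Sigma(\xi)D$ with $D=\operatorname{diag}(\pm1)$, and its entries have the same signs as those of $\Sigma(\xi)$. The graph of non-zero entries is connected, because every element of $W$ is adjacent to $\mathsf x$ or $\mathsf y$ and the copies of $f$ are adjacent to both. Hence $D=\pm I$, and $\mathcal R(\mathcal O)$ is the image itself. ∎

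**Corollary 4.2.**

1. Every non-empty primary semialgebraic set with real coefficients is homeomorphic to the realization space of a gaussoid. So is every non-empty closed smooth manifold.
2. For every real algebraic number $\alpha$ there is a gaussoid with exactly one positive-definite realization up to scaling, such that the entries of each realization generate a field containing $\alpha$.
3. For every non-empty compact real algebraic set $V$ there is a model defined by independence statements alone whose correlation matrices contain an open and closed subset homeomorphic to $V$ and disjoint from the identity matrix.

*Proof.* (1) Apply Hardt's triviality theorem [BCR98, Section 9.3] to the family obtained by varying the coefficients. It partitions the coefficient space into semialgebraic sets, defined over the real algebraic numbers, on each of which the homeomorphism type is constant. So we may assume that the coefficients are algebraic. Each coefficient can be replaced by a new coordinate, fixed by its minimal polynomial and an isolating rational interval. Now Theorem 4.1 applies. Closed smooth manifolds are diffeomorphic to real algebraic sets by the Nash–Tognoli theorem [BCR98, Chapter 14].

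(2) Take $X=\{\alpha\}$.

(3) Take $\mathcal G$ from (1) and impose only its independence statements. The correlation matrices realizing $\mathcal G$ form an open subset of this model. That subset is a disjoint union of finitely many copies of $V$, one for each change of signs, and each copy is compact. ∎

### 4.2. Realizations over arbitrary fields

The *realization scheme* $\mathcal S(\mathcal G)$ is the scheme over $\mathbb Z$ of symmetric matrices in which the minors listed in $\mathcal G$ vanish, while all other almost-principal minors and all principal minors are invertible.

We use the following theorem of Lafforgue [Laf03, Théorème I.14]; see also [Car15, Theorem 5.3]. *For every affine scheme $V$ of finite type over $\mathbb Z$ there is a rank-3 matroid $M$ such that $\mathrm{PGL}_3$ acts freely on its scheme of point configurations in $\mathbb P^2$, and the quotient is isomorphic to an open subscheme $U\subseteq V\times\mathbb A^s$ which surjects onto $V$.*

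Removing repeated points, we may take $M$ simple. Freeness forces $M$ to contain a projective frame, so the configuration scheme is $\mathrm{PGL}_3\times U$. Let $\mathcal Y_M$ be the scheme of realizations of $M$ by vectors in $\mathbb A^3$. The map $\mathcal Y_M\to V$ is then smooth, and it is surjective on points over every infinite field.

**Theorem 4.3.** For every non-empty affine scheme $V$ of finite type over $\mathbb Z$ there are a gaussoid $\mathcal G$ and a smooth morphism $\mathcal S(\mathcal G)\to V$ which is surjective on $\mathbb K$-points for every infinite field $\mathbb K$. In particular, realization schemes of gaussoids satisfy Murphy's law in the sense of [LV12]: every singularity type of finite type over $\mathbb Z$ occurs on one of them.

*Proof.* Let $P$ and $L$ be the points and lines (rank-2 flats) of $M$. Put $E=\{\mathsf x,\mathsf y,\mathsf z\}$ and $N=E\cup P\cup L$. Let $\mathcal G$ consist of the statements $(pl|K)$ with $p\in P$ and $l\in L$ for which

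- (i) $E\subseteq K$, or
- (ii) $p\in l$, and $K$ consists only of points on $l$ or only of lines through $p$.

*The scheme.* Use the coordinates $c_p=\Sigma_{E,p}$ and $r_l=\Sigma_E^{-1}\Sigma_{E,l}$. The statements $(pl|E)$ say that $\Sigma_{pl}=\langle c_p,r_l\rangle$. The statements $(pl|)$ in $\mathcal G$ say that this vanishes for $p\in l$. These equations imply all the others. In case (i), the Schur complement of $\Sigma_E$ is block diagonal. In case (ii), the submatrix has a zero row or column.

Let $\mathcal Y'$ be the scheme of families $(c_p,r_l)$ such that $\langle c_p,r_l\rangle$ is zero for $p\in l$ and invertible otherwise. Then $\mathcal S(\mathcal G)$ is open in the product of $\mathcal Y'$ with the affine space of the three symmetric blocks $\Sigma_E,\Sigma_P,\Sigma_L$.

On $\mathcal Y'$, pairing three non-collinear points with the opposite sides of their triangle gives an invertible diagonal matrix. So their determinant is invertible. It follows that $r_l$ is a unit multiple of $c_p\times c_{p'}$ for any two fixed points $p,p'\in l$, and that collinear triples have determinant zero. Conversely, these conditions imply those defining $\mathcal Y'$. Hence $\mathcal Y'\cong\mathcal Y_M\times\mathbb G_m^L$, and $\mathcal S(\mathcal G)\to\mathcal Y_M\to V$ is smooth.

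*Surjectivity.* Fix $(c_p,r_l)\in\mathcal Y'(\mathbb K)$. Consider the matrices given by $(gc_p,g^{-T}r_l)$ with $g\in\mathrm{GL}_3$, and by arbitrary $\Sigma_E,\Sigma_P,\Sigma_L$ with $\Sigma_E$ invertible. Their parameters form an open subset of an affine space, and they all lie over the same point of $V$. As $\mathbb K$ is infinite, it suffices to show that no principal minor, and no almost-principal minor outside $\mathcal G$, vanishes identically on this family.

For $k\in K\setminus E$, the entry $\Sigma_{kk}$ is a free parameter, and its coefficient in $[ij|K]$ is $[ij|K\setminus k]$. So we may remove such elements from $K$ at will. The same reduction settles the principal minors. Put $J=K\cap E$.

If $i$ and $j$ lie in the same one of $E,P,L$, then $[ij|J]$ is non-zero because $\Sigma_{ij}$ is free. If exactly one of them lies in $E$, take $\Sigma_E=I$. Then $[ij|J]=\Sigma_{ij}$, which is non-zero for suitable $g$. There remain the statements $(pl|K)\notin\mathcal G$, for which $J\ne E$.

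Suppose that $J\neq\emptyset$. For $\Sigma_E=I$ we have $[pl|J]=\sum_{b\in E\setminus J}\Sigma_{pb}\Sigma_{lb}$. The group $\mathrm{GL}_3$ is transitive on pairs of a non-zero vector and a non-zero covector with a given pairing $s$. So we may take these to be $e_1+e_2$ and $e_1+(s-1)e_2$, where $e_1$ and $e_2$ are unit vectors indexed by elements of $E\setminus J$ and $J$, respectively. The minor is then $1$.

Suppose that $J=\emptyset$. If $p\notin l$, then $[pl|]\ne0$. Let $p\in l$. If $K$ contains a point $k$ off $l$ or a line $k$ missing $p$, then $[pl|k]=-\Sigma_{pk}\Sigma_{kl}$. One factor is free and the other is non-zero. Otherwise, since (ii) fails, $K$ contains a point $k\in l$ and a line $k'\ni p$. Then $k\notin k'$, and $[pl|kk']=\Sigma_{pk}\Sigma_{kk'}\Sigma_{k'l}$ does not vanish identically.

Finally, $V$ has a point over some algebraically closed field. So $\mathcal G$ has a principally regular realization and is a gaussoid. ∎

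## 5. Hardness of the implication problem with one consequent

An inference formula $\bigwedge\mathcal L\Rightarrow\bigvee\mathcal M$ is *valid* if every real positive-definite matrix satisfying all statements in $\mathcal L$ satisfies at least one in $\mathcal M$. Deciding validity is $\forall\mathbb R$-complete [Boe21, Section 5].

We start from the von Staudt construction in the form given in [Boe21, Section 3], specialized to $\Sigma_E=I$. From a system $F$ of integer polynomial equations it computes, in polynomial time, finite sets $P$ and $L$, a relation $\mathcal I\subseteq P\times L$, and sets $\mathcal Z,\mathcal U\subseteq(P\cup L)\times E$. For every infinite field $\mathbb K$, the system $F$ has a solution in $\mathbb K$ if and only if there are vectors $c_a\in\mathbb K^E$, for $a\in P\cup L$, with

$$\langle c_p,c_l\rangle=0\ \text{ for }(p,l)\in\mathcal I,\qquad c_{ab}=0\ \text{ for }(a,b)\in\mathcal Z,\qquad c_{ab}\ne0\ \text{ for }(a,b)\in\mathcal U. \tag{11}$$

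**Theorem 5.1.** From $F$ one can compute in polynomial time a set $\mathcal L$ of CI statements with conditioning sets of size at most two, and a pair $ij$, with the following property. For every infinite field $\mathbb K$, the system $F$ has a solution in $\mathbb K$ if and only if some principally regular matrix over $\mathbb K$ satisfies $\mathcal L$ and violates $(ij|)$. For ordered fields the same holds with positive-definite matrices.

In particular, the validity of formulas $\bigwedge\mathcal L\Rightarrow(ij|)$ of this kind is $\forall\mathbb R$-complete.

*Proof.* Write $\mathcal U=\{(a_t,b_t):1\le t\le s\}$. Add new elements $o,o_1,\dots,o_s$ to $E\cup P\cup L$. Let $\mathcal L$ consist of

- $(\mathsf{xy}|)$, $(\mathsf{xz}|)$, $(\mathsf{yz}|)$, and $(ab|)$ for $(a,b)\in\mathcal Z$;
- $(pl|\mathsf x)$ and $(pl|\mathsf{yz})$ for $(p,l)\in\mathcal I$;
- $(o_tb_t|a_t)$ and $(oo_t|b_t)$ for all $t$, and $(oo_t|o_{t-1})$ for $t\ge2$.

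The distinguished pair is $oo_s$.

Suppose that $\Sigma$ satisfies $\mathcal L$ and $\Sigma_{oo_s}\ne0$. Put

$$c_p=(\Sigma_{p\mathsf x},\Sigma_{p\mathsf y},\Sigma_{p\mathsf z}),\qquad c_l=\Big(-\frac{\Sigma_{l\mathsf x}}{\Sigma_{\mathsf{xx}}},\frac{\Sigma_{l\mathsf y}}{\Sigma_{\mathsf{yy}}},\frac{\Sigma_{l\mathsf z}}{\Sigma_{\mathsf{zz}}}\Big).$$

For $(p,l)\in\mathcal I$, the statements $(pl|\mathsf x)$ and $(pl|\mathsf{yz})$ give two expressions for $\Sigma_{pl}$. Their difference is $\langle c_p,c_l\rangle$, which therefore vanishes. Next, a statement $(ij|k)$ together with $\Sigma_{ij}\ne0$ implies $\Sigma_{ik}\Sigma_{kj}\ne0$. So the third group of statements shows in turn that all $\Sigma_{oo_t}$, all $\Sigma_{o_tb_t}$ and all $\Sigma_{a_tb_t}$ are non-zero. Thus (11) holds.

Conversely, take a solution of (11). Start from $\Sigma_E=I$ and add the other elements one at a time, ending with $o,o_1,\dots,o_s$. At each step, choose the off-diagonal entries first, and set those not specified below to zero. Then choose the diagonal entry so that the matrix stays principally regular, which excludes finitely many values. In the ordered case, choose it large enough to keep the matrix positive-definite.

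For $P\cup L$, fill in the vectors by the formulas above, and put $\Sigma_{pl}=\Sigma_{p\mathsf x}\Sigma_{l\mathsf x}$ for $(p,l)\in\mathcal I$. For $o$, put $\Sigma_{ob}=1$ for $b\in E$. For $o_t$, put

$$\Sigma_{o_ta_t}=1,\qquad \Sigma_{o_tb_t}=\Sigma_{o_to}=\frac{\Sigma_{a_tb_t}}{\Sigma_{a_ta_t}},\qquad \Sigma_{o_to_{t-1}}=\frac{\Sigma_{o_{t-1}o_{t-1}}\Sigma_{oo_t}}{\Sigma_{oo_{t-1}}}\quad(t\ge2).$$

All statements in $\mathcal L$ hold and $\Sigma_{oo_s}\ne0$.

The last assertion follows because real solvability of polynomial equations is $\exists\mathbb R$-complete, and the unrestricted implication problem lies in $\forall\mathbb R$. ∎

The bound on the conditioning sets cannot be lowered unless $\mathrm{NP}=\exists\mathbb R$.

**Proposition 5.2.** Validity of inference formulas whose conditioning sets have size at most one is in $\mathrm{coNP}$, for any number of consequents.

*Proof.* Guess the signs of the entries $\rho_{ij}$ of a correlation matrix which is a counterexample. For each non-zero off-diagonal entry introduce the unknown $\ell_{ij}=-\log|\rho_{ij}|>0$. A statement $(ij|)$ is decided by the signs. A statement $(ij|k)$ reads $\rho_{ij}=\rho_{ik}\rho_{kj}$, so it is either decided by the signs or equivalent to $\ell_{ij}=\ell_{ik}+\ell_{kj}$. For each such equation which has to fail, guess the direction of the inequality.

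The result is a homogeneous linear system, whose feasibility can be tested in polynomial time. Every counterexample yields a feasible system. Conversely, a large multiple of any solution defines a diagonally dominant correlation matrix, which is a counterexample. ∎

## 6. Remarks

### 6.1. Size of the ground set

The gaussoid in Theorem 4.1 has more than $m$ elements, and we have made no attempt to bound $m$. That construction is therefore not claimed to be a polynomial-time reduction.

**Question 6.1.** Does Theorem 4.1 hold with a ground set of size polynomial in the length of the description of $X$?

### 6.2. Fields

The map $\xi\mapsto\Sigma(\xi)$ involves square roots. So, for a subfield $\mathbb K\subseteq\mathbb R$, Theorem 4.1 transfers $\mathbb K$-points only from realizations to $X$. Theorem 4.3 transfers them in both directions, but it allows fibers of positive dimension. Theorems 4.3 and 5.1 both use generic diagonal entries to construct realizations, and they leave open the case of finite fields raised in [Boe21, Section 6.2].
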